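# Uniqueness of the Poincaré anti-de Sitter boundary in continuous conformal extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary of a Poincaré patch of anti-de Sitter ($AdS$) space is usually found by embedding the patch in global $AdS$. We show that in three or more dimensions the result does not depend on this embedding. Every conformal compactification with a merely continuous metric and a uniform boundary is homeomorphic to the one given by global coordinates. The identification is bi-Hölder with every exponent less than one. It is $C^1$ if the metric is Dini continuous, and this condition is sharp. With no assumption on the boundary, every such compactification still contains an open piece of the Poincaré horizon. We also discuss $AdS_2$, $AdS_5\times S^5$ and Euclidean $AdS$.

## I. Introduction

The $AdS$/CFT correspondence [1,2] relates gravity in anti-de Sitter space to a conformal field theory on its boundary. Most calculations are done in a Poincaré patch, so one needs to know what the boundary of this patch is. Ballón Bayona and Braga [3] answered the question by expressing seventeen limits of the Poincaré coordinates in global coordinates. Besides the Minkowski space at $z=0$, they found points from the bulk of global $AdS$. They also found that several different limits have to be identified.

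Their description comes from one particular embedding. Another embedding might add other points, make other identifications, or shrink the bulk part to a point, as happens in Euclidean signature.

For regular metrics there are rigidity theorems. Chruściel [4] proved that, in dimension at least three, two conformal completions with smooth boundaries and $C^{1,1}$ metrics agree locally if they terminate the same null geodesic transversally. Frances [5] used the Cartan connection to treat smooth conformal embeddings with irregular boundaries. Sbierski [6] reached Lipschitz metrics for isometric extensions of globally hyperbolic spacetimes. These arguments rely on geodesics or parallel transport, which a continuous metric does not provide. Cameron and Sbierski [7] studied continuous isometric extensions in two dimensions, where a whole null boundary can be collapsed to a point. They left the higher dimensional uniqueness problem open.

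In this work we prove that the boundary found in [3] is unique among conformal extensions with continuous metrics. Sections II and III describe the boundary and state the results. Sections IV to VI contain the proofs, and Section VII discusses sharpness and other spaces.

Our method is to approximate the extension by a conformal transformation at each point and scale. Induction on scales and chaining of approximations go back to John [8] and to Reshetnyak's stability theory for Liouville's theorem [9]. Gurov [10] studied the stability of Lorentz maps. We need a Lorentzian stability estimate as a tool, and we prove the version that we use.

## II. Global and Poincaré coordinates

We consider $AdS_d$ of unit radius, with $d=n+1\ge3$. Its metric in global coordinates is

$$ds^2=\frac{1}{\cos^2\rho}\left(-d\tau^2+d\rho^2+\sin^2\rho\,d\Omega^2\right).\tag{1}$$

So $AdS$ is conformal to the half $\rho<\pi/2$ of the Einstein cylinder $\mathcal E=\mathbb R\times S^n$. Set

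$$a=\cos\rho,\qquad b=\cos\tau-\Omega_n\sin\rho .$$

The Poincaré coordinates are $z=a/b$, $t=\sin\tau/b$ and $x^i=\Omega_i\sin\rho/b$. Define $\vartheta\in[0,\pi]$ by $\cos\vartheta=\Omega_n\sin\rho$. The patch is then

$$P=\{\rho<\pi/2,\ |\tau|<\vartheta\}.$$

Table I lists the parts of its boundary in $\mathcal E$. We do not identify $\tau=\pi$ with $\tau=-\pi$.

| Part | Global coordinates | Regions in Table I of [3] |
|---|---|---|
| Minkowski boundary $\mathcal I$ | $\rho=\pi/2$, $\lvert\tau\rvert<\vartheta$ | I |
| Horizons $H^\pm$ | $\rho<\pi/2$, $\tau=\pm\vartheta$ | XI, XVI; XII, XVII |
| Edges | $\rho=\pi/2$, $\tau=\pm\vartheta$, $0<\vartheta<\pi$ | VI; VII |
| $i^0$ | $\tau=\vartheta=0$ | III, V, VIII, X, XIII, XV |
| $i^\pm$ | $\tau=\pm\pi$, $\vartheta=\pi$ | II, IV, IX, XIV |

*Table I. The boundary of $P$ in the Einstein cylinder.*

Near each boundary point, $P$ is bi-Lipschitz equivalent to a convex cone. The only case that is not immediate is $i^0$, where $P$ is the cone over the product of an interval and a hemisphere of $S^{n-1}$. In particular, each boundary point has arbitrarily small neighborhoods $V$ with $V\cap P$ connected.

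We will also use the covering map

$$\varpi=[\cos\tau:\sin\tau:\Omega\sin\rho:\cos\rho]$$

from $\mathcal E$ onto the projective null cone $Q\subset\mathbb{RP}^{d+1}$. It is injective on $P$. The functions $a,b$ are linear forms in the homogeneous coordinates, and $\varpi(P)=\{ab>0\}$. A point of $\partial P$ lies on a horizon exactly when $a\neq0$.

The group $G=PO(2,d)$ acts conformally on $Q$. In a suitable basis, Minkowski space $(\mathbb R^d,\eta)$ is the open subset of $Q$ formed by the points $[1:y:y\cdot y]$. The dot denotes the Minkowski product, and $|y|$ denotes the Euclidean norm.

## III. Conformal extensions of the Poincaré patch

A *continuous conformal extension* is a smooth $d$-manifold $N$ with a continuous Lorentzian metric $h$, together with a $C^1$ embedding $\iota:P\to N$ such that $\iota^*h$ is conformal to (1). Nothing is assumed about the conformal factor at the boundary. We write

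$$D=\iota(P),\qquad \Phi=\iota^{-1}:D\to P .$$

Thus $\Phi$ assigns global coordinates to the points of $D$. The extension is a *compactification* if $\overline D$ is compact.

Near a point $p\in\partial D$ we use a chart with $h(p)=\eta$. Balls and lengths are Euclidean in this chart, and $\delta(y)$ is the distance from $y$ to $\partial D$. Let $\omega$ be a positive concave modulus of continuity of $h$, and set

$$\mu(s)=\int_s^1\frac{\omega(u)}{u}\,du .$$

We always have $\mu(s)=o(\log(1/s))$ as $s\to0$. The metric is *Dini continuous* if $\omega$ can be chosen with $\mu$ bounded. Hölder metrics are Dini continuous.

The patch may approach $p$ from several sides. A *sheet* at $p$ is a union $S$ of components of $D\cap U$, where $U$ is an open neighborhood of $p$ and $p\in\overline S$. Following [11], we call $S$ *uniform* if there is a constant $A\geq1$ with the following property. Any two points $y,y'\in S$ close to $p$ are joined in $S$ by a curve $\gamma$, parametrized by arc length, whose length $\ell$ satisfies

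$$\ell\le A|y-y'|,\qquad \delta(\gamma(s))\ge \min(s,\ell-s)/A .\tag{2}$$

We say that $D$ has a *uniform boundary* if, at each $p\in\partial D$, some $D\cap U$ is a uniform sheet. This holds for Lipschitz domains, and for $P\subset\mathcal E$ itself.

**Theorem 1.** *Let $S$ be a uniform sheet at $p$. Then $\Phi|_S$ extends to a homeomorphism from a neighborhood of $p$ in $\overline S$ onto a neighborhood in $\overline P$ of a point $q\in\partial P$. For $y,y'$ near $p$ and $s=|y-y'|$,*

$$C^{-1}s\,e^{-C\mu(s)}\le \operatorname{dist}(\Phi(y),\Phi(y'))\le C\,s\,e^{C\mu(s)},\tag{3}$$

*where the distance refers to any smooth Riemannian metric on $\mathcal E$. In particular, $\Phi$ is bi-Hölder with every exponent less than one. If $h$ is Dini continuous, the differential of $\Phi$ extends continuously to the boundary and remains invertible there.*

**Corollary.** *If $D$ has a uniform boundary, $\Phi$ extends to a homeomorphism from $\overline D$ onto an open subset of $\overline P$. For a compactification, the image is all of $\overline P$.*

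The next two results assume no regularity of the boundary. Call $p\in\partial D$ *accessible* if it is the vertex of an open truncated cone contained in $D$. Such points are dense in $\partial D$, because each ball $B(x,\delta(x))$ touches $\partial D$ at one of them.

**Theorem 2.** *At an accessible point $p$, the map $\Phi$ has a limit $q\in\partial P$ along the axis of the cone. If $q\in\mathcal I\cup H^+\cup H^-$, the end of the axis lies in a uniform sheet, so Theorem 1 applies.*

**Theorem 3.** *In every continuous conformal compactification, $\iota$ extends as a bi-Hölder embedding to a neighborhood in $\overline P$ of some point of $H^+\cup H^-$.*

## IV. Approximate conformal frames

We work in a chart where $|h-\eta|\le\varepsilon$, with $\varepsilon>0$ small. Put $\varphi=\varpi\circ\Phi$. This is an injective conformal map from $D$ into $Q$.

We call an element $M\in G$ a *frame*. It has *error* $\kappa$ on $B(x,r)\subset D$ if $M\varphi$ maps this ball into $\mathbb R^d$ and

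$$|M\varphi(y)-y|\le\kappa r\qquad\text{on } B(x,r).$$

By Brouwer's theorem, the image then contains $B(x,(1-\kappa)r)$. Constants $C$ may depend on $d$ and on the fixed parameters in a statement, but never on $\varepsilon$, $\kappa$ or the radii.

**Lemma 1.** *Fix $L$. If $M$ and $M'$ both have a sufficiently small error $\kappa$ on $B(x,r)$, then $T=MM'^{-1}$ is finite on $B(x,Lr)$. There it satisfies $|T-\mathrm{id}|\le C\kappa r$ and $|dT-1|\le C\kappa$.*

*Proof.* Translations and dilations belong to $G$, so we may take $x=0$ and $r=1$. The functions $1,y^\nu,y\cdot y$ are linearly independent on every open set. We can therefore fix $d+3$ points $y_i$ of the unit ball that are in general position in $\mathbb{RP}^{d+1}$.

The map $T$ sends $M'\varphi(y_i)$ to $M\varphi(y_i)$, and both points lie within $\kappa$ of $y_i$. A projective transformation depends smoothly on $d+3$ points in general position and their images. Hence $T$ is within $C\kappa$ of the identity. ∎

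A *chain*, with constants $A\ge1$ and $0<\lambda<1$, is a sequence of balls $B_j=B(x_j,r_j)\subset D$, $0\le j\le m$, such that

- $B_j\cap B_{j+1}$ contains a ball of radius $\max(r_j,r_{j+1})/A$;
- $r_j\le A\lambda^{j-i}r_i$ whenever $i\le j$.

For sequences of bounded length, the second condition follows from the first after enlarging $A$.

**Lemma 2.** *Fix $A$, $\lambda$ and $\Lambda\ge2$. Suppose that $M_j$ has a sufficiently small error $\kappa$ on $B_j$ for each $j$. Then $T=M_0M_m^{-1}$ moves the points of $B(x_m,\Lambda r_m)$ by at most $C\kappa r_0$. The image of this ball has diameter at most $C\lambda^{m/2}r_0$. In particular, $|M_0\varphi-\mathrm{id}|\le C\kappa r_0$ on $B_m$.*

*Proof.* Since $\sum_{i\ge j}r_i\le Cr_j$, there is a fixed $L$ with $B(x_m,\Lambda r_m)\subset B(x_j,Lr_j/2)$ for all $j$. Lemma 1 controls $T_j=M_jM_{j+1}^{-1}$ on $B(x_j,Lr_j)$.

By downward induction, $T_j\cdots T_{m-1}$ moves the points of $B(x_m,\Lambda r_m)$ by at most $C\kappa\sum_{i\ge j}r_i$. For small $\kappa$, they therefore stay in the ball where $T_{j-1}$ is controlled. Finally, $|dT|\le(1+C\kappa)^m\le\lambda^{-m/2}$ and $r_m\le A\lambda^mr_0$. ∎

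To construct frames we first treat the linearized problem. This is where $d\ge3$ is essential.

**Lemma 3.** *There are constants $K_0\ge2$ and $C$ with the following property. Let $w:B(0,K_0)\to\mathbb R^d$ be continuous, and suppose that*

$$|(y-y')\cdot(w(y)-w(y'))|\le\sigma$$

*for all null separated $y,y'$. Then some conformal Killing field $\xi$ of $\eta$ satisfies $|w-\xi|\le C\sigma$ on $B(0,2)$.*

*Proof.* Take $K_0=2d+5$, which leaves room for all the translations below. Let $k$ be null with $|k|=1$, and put $f=k\cdot w$. Comparing both points with $y+2k$ gives

$$|f(y+sk)-f(y)|\le2\sigma,\qquad |s|\le1.$$

Let $\chi$ be a smooth bump function on $(-1,1)$ with integral one, and define

$$R_ku(y)=\int\chi(s)u(y+sk)\,ds .$$

Then

$$(1-R_k)f=O(\sigma),\qquad \partial_kR_kf=-\int\chi'(s)\,[f(y+sk)-f(y)]\,ds=O(\sigma).\tag{4}$$

For $d\ge3$ the null cone is not contained in finitely many hyperplanes. So we can choose $2d-1$ unit null vectors $k_j$ such that any $d$ of them form a basis. The operators $R_j=R_{k_j}$ commute. Expand

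$$w=\prod_{j=1}^{2d-1}\big[R_j+(1-R_j)\big]\,w .$$

A term with at least $d$ factors $1-R_j$ is $O(\sigma)$ by (4), because the corresponding functions $k_j\cdot w$ are the components of $w$ in a basis. Every other term has at least $d$ factors $R_j$, so it is a convolution with a smooth compactly supported function. Hence $w=v+O(\sigma)$ on $B(0,2)$, where $v=\psi*w$ for a fixed smooth kernel $\psi$.

For every unit null vector $k$ we have

$$\partial_k(k\cdot v)=(\partial_k\psi)*(1-R_k)f+\psi*\partial_kR_kf .$$

By (4), this function and its first two derivatives are $O(\sigma)$. A symmetric form that vanishes on the null cone is a multiple of $\eta$. So the trace-free part of $\partial_{(\alpha}v_{\beta)}$ is $O(\sigma)$ in $C^2$.

For $d\ge3$, every third derivative of $v$ is a linear combination of second derivatives of this trace-free part. This is the usual identity showing that conformal Killing fields are quadratic. Thus $v$ is within $C\sigma$ of its quadratic Taylor polynomial, and that polynomial solves the conformal Killing equation up to $O(\sigma)$. Since quadratic fields form a finite dimensional space, it is within $C\sigma$ of an exact solution. ∎

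**Lemma 4.** *There are constants $K,C_0,\varepsilon_0$, depending only on $d$, with the following property. If $\overline B(x,Kr)\subset D$ and $|h-\eta|\le\varepsilon\le\varepsilon_0$ on this ball, then some frame has error $C_0\varepsilon$ on $B(x,r)$.*

*Proof.* Put $K=2(K_0+1)$. Call $B(x',r')$ admissible if $B(x',Kr')\subset B(x,Kr)$. We prove the claim for all admissible balls of radius $2^{-j}r$, by downward induction on $j$.

Write $h(x')=\Gamma^T\eta\Gamma$ with $|\Gamma-1|\le C\varepsilon$. Since $\varphi$ is conformal, there is a frame with $M\varphi(x')=x'$ and $d(M\varphi)(x')=\Gamma$. The map $\varphi$ is a $C^1$ embedding near the compact set $\overline B(x,Kr)$. So the claim holds for all sufficiently large $j$, provided $C_0$ exceeds a dimensional constant.

For the induction step, rescale an admissible ball to $B(0,1)$. All balls of radius $1/2$ centered in $B(0,K_0+1)$ are admissible, and they are linked by chains of bounded length. Lemma 2 gives a frame $M$ for which $F=M\varphi$ satisfies

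$$|F-\mathrm{id}|\le\kappa:=C'C_0\varepsilon\qquad\text{on }B(0,K_0+1).$$

Thus $F^{-1}=\mathrm{id}+w$ is defined on $B(0,K_0)$, with $|w|\le\kappa$.

Let $y,y'\in B(0,K_0)$ be null separated, and put $u=F^{-1}(y)-F^{-1}(y')$. The preimage of the segment joining $y$ and $y'$ is $h$-null. Its tangent stays in one convex half of the cone $\{v\cdot v\le\varepsilon|v|^2\}$, so $u\cdot u\le\varepsilon|u|^2$.

If we had $u\cdot u<-\varepsilon|u|^2$, the straight segment between the two preimages would be $h$-timelike. Its image would be a timelike curve from $y'$ to $y$ in Minkowski space, which is impossible. Hence $|u\cdot u|\le C\varepsilon$. Expanding $u\cdot u$ gives

$$|(y-y')\cdot(w(y)-w(y'))|\le C(\varepsilon+\kappa^2).$$

Lemma 3 provides a conformal Killing field $\xi=O(\kappa)$ with $w=\xi+O(\varepsilon+\kappa^2)$ on $B(0,2)$. The transformation $\exp\xi\in G$ equals $\mathrm{id}+\xi+O(\kappa^2)$ there. Consequently $(\exp\xi)M$ has error $C''(\varepsilon+\kappa^2)$ on $B(0,1)$.

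The constants $C'$ and $C''$ do not depend on $C_0$. Choose $C_0\ge2C''$, and then choose $\varepsilon_0$ so small that Lemma 2 applies and $\kappa^2\le\varepsilon$. This closes the induction. ∎

Now let $\gamma:[0,\ell]\to\mathbb R^d$ be a *John curve*: it is parametrized by arc length, and $B(\gamma(s),s/A)\subset D$ for $s>0$. Put $\lambda=1-1/(8KA)$ and $s_j=\lambda^j\ell$. The balls $B(\gamma(s_j),s_j/2KA)$ form a chain covering $\gamma((0,\ell])$, and Lemma 4 gives a frame for each. Lemma 2 then has two consequences.

- Every ball contained in $D$ has a frame with error $C_1\varepsilon$. Indeed, its radii are John curves whose chains begin with the same central ball. For $B(x,\delta(x))$ we call this a *frame at $x$*.
- At an accessible point, $\varphi$ converges along the axis, by the diameter bound. The end of the axis is mapped into $M_0^{-1}(\mathbb R^d)$, over which $\varpi$ is a trivial covering. So $\Phi$ converges too. Its limit $q$ is not in $P$, since otherwise $p=\iota(q)\in D$.

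The second statement is the first part of Theorem 2.

## V. A uniform boundary in global coordinates

We now prove Theorem 1. Let $c\in\overline S$ be close to $p$, and let $r$ be small.

**Frames up to the boundary.** Join a point of $S\cap B(c,r/4)$ to a fixed point of $S$ by a curve satisfying (2). The point $o$ at arc length $r/4$ lies in $B(c,r/2)$, and $B(o,r/4A)\subset S$.

Any $y\in S\cap B(c,r)$ outside this last ball is joined to $o$ by a curve satisfying (2), of length between $r/4A$ and $2Ar$. Since $\delta\ge r/8A$ on $B(o,r/8A)$, this is a John curve with constant $16A^3$. We place $B(o,r/4A)$ at the start of its chain.

All these balls lie in $B(c,Cr)$, where $|h-h(c)|\le C\omega(r)$. After a linear change of coordinates taking $h(c)$ to $\eta$, Lemma 2 applies. Undoing this change, we get a frame $M_{c,r}$, whose target carries the constant metric $h(c)$, with

$$|M_{c,r}\varphi(y)-y|\le C\omega(r)\,r\qquad\text{on }S\cap B(c,r).\tag{5}$$

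A frame for $h(c)$ can be converted into a frame for $h(y)$ by an affine map that fixes $y$ and has linear part $1+O(|h(c)-h(y)|)$.

**Comparison of scales.** Take distinct $y,y'\in S\cap B(c,r/4)$. Put $r_j=2^{-j}r$, and let $m$ be the last index with $|y-y'|<r_m$. Set $M_j=M_{y,r_j}$ for $j\ge1$, and let $M_0$ be $M_{c,r}$ converted to the metric $h(y)$.

The frames $M_j$ and $M_{j+1}$ both have error $C\omega(r_j)$ on a ball of radius comparable to $r_j$ inside $S\cap B(y,r_{j+1})$. By Lemma 1, the derivative of $M_jM_{j+1}^{-1}$ is $1+O(\omega(r_j))$ on $B(y,2r_j)$. For $j<m$, this convex set contains both $M_{j+1}\varphi(y)$ and $M_{j+1}\varphi(y')$.

At the last scale we use (5) and $|y-y'|\ge r_m/2$. The result, for $F_{c,r}=M_{c,r}\varphi$, is

$$F_{c,r}(y)-F_{c,r}(y')=(1+E_0)\cdots(1+E_m)(y-y'),\qquad |E_j|\le C\omega(r_j),\tag{6}$$

with suitable matrices $E_j$. The sum of the $\omega(r_j)$ is at most $C\int_{|y-y'|}^{2r}\omega(u)\,du/u$.

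Fix a small $r_*$ and put $F=F_{p,r_*}$. By (6), $F$ satisfies the bounds (3), so it extends continuously and injectively to $\overline S$ near $p$. By (2), the points of $S$ close to $p$ lie in one connected subset of $S\cap B(p,r_*/4)$. On this subset $\Phi$ is $F$ followed by a single smooth inverse branch of $M_{p,r_*}\varpi$. Hence $\Phi$ also extends injectively and satisfies (3). As before, $q=\Phi(p)$ belongs to $\partial P$.

**The image is a full neighborhood.** Let $B$ be a small closed ball about $p$. The compact set $\Phi(\overline S\cap\partial B)$ does not contain $q$. Choose an open neighborhood $V$ of $q$, disjoint from this set, with $V\cap P$ connected.

The set $V\cap\Phi(S\cap\operatorname{int}B)$ is nonempty and open in $V\cap P$. It is also closed there. Indeed, if $\Phi(y_i)\to u\in V\cap P$, then $y_i\to\iota(u)$. This point belongs to $D\cap\overline S\cap B=S\cap B$, and it is not on $\partial B$. It follows that

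$$\iota(V\cap P)\subset S\cap B.\tag{7}$$

Taking closures shows that $\Phi(\overline S\cap B)$ contains $V\cap\overline P$.

**Dini metrics.** If $\mu$ is bounded, $F$ is bi-Lipschitz. Formula (6) also gives

$$|dF_{c,r}-1|\le C\int_0^{2r}\frac{\omega(u)}{u}\,du\qquad\text{on }S\cap B(c,r/4).$$

Near $c$ we have $F=T\circ F_{c,r}$ with $T$ smooth. The Lipschitz bound on $F$ bounds $dT$ at $F_{c,r}(c)$ independently of $r$. So the oscillation of $dF$ at $c$ is at most a constant times the integral above. Letting $r\to0$ shows that $dF$ has a limit at $c$. The limit is invertible by the lower bound in (3). This proves Theorem 1. ∎

For the Corollary, Theorem 1 shows that $\Phi:\overline D\to\overline P$ is continuous and open. By (7), $\iota(u)\to p$ whenever $u\to\Phi(p)$, so $\Phi$ is injective. If $\overline D$ is compact, the image is both open and closed in the connected set $\overline P$. ∎

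## VI. Boundaries with no assumed regularity

In this section we identify $P$ with $\varpi(P)$. For a frame $M$ at $x$, put $r=\delta(x)$ and $W=\mathbb R^d\cap M(P)$. Let $\delta_W$ be the distance to the complement of $W$. The next lemma says that $D$ resembles $W$ near $x$.

**Lemma 5.** *Fix $L\geq2$ and take $\varepsilon$ small. A path from $x$ of length at most $Lr$, on which $\delta_W\ge r/L$, lies in $D$. At $x$, and at each point $y$ of such a path,*

$$|M\varphi-\mathrm{id}|\le C\varepsilon r\ \text{ on }B(y,\delta(y)),\qquad |\delta(y)-\delta_W(y)|\le C\varepsilon r .\tag{8}$$

*Proof.* The first inequality implies the second. Brouwer's theorem gives $\delta_W(y)\ge\delta(y)-C\varepsilon r$. For the opposite bound, take a point where $B(y,\delta(y))$ touches $\partial D$. The limit of $M\varphi$ along the corresponding radius lies within $C\varepsilon r$ of that point and is not in $W$.

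On an initial part of the path where $\delta\ge r/2L$, a chain of bounded length gives the first inequality. The second then gives $\delta>r/2L$. By continuity, this initial part is the whole path. ∎

### Proof of Theorem 2

Exactly one of $a,b$ vanishes at $q$. Send to infinity a point of its zero set that is not null separated from $q$. This gives Minkowski coordinates on a ball $V$ about $q$ in which $V\cap P$ is a half ball.

Fix $L\ge10$ such that $|x-p|\le L\delta(x)/2$ on the end of the axis. Next choose $\Lambda$ large, and then $\varepsilon$ small. Below, $\theta$ stands for numbers, not always the same, that these choices make as small as we wish.

Call a point $x$ with a frame $M$ at $x$ *good* if $M^{-1}(B(x,\Lambda r))\subset V$. By the diameter bound in Lemma 2, points of the axis close to $p$ are good.

**Near a good point, $W$ is almost a half space.** For some linear conformal map $J$ and some vector $c$,

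$$M^{-1}(x+y)=M^{-1}(x)+J\,\frac{y-(y\cdot y)c}{1-2c\cdot y+(c\cdot c)(y\cdot y)} .$$

The denominator has no zero for $|y|<\Lambda r$. Testing this on null vectors gives $|c|\le C/\Lambda r$. So on $B(x,5Lr)$ the fraction is within $\theta r$ of $y$.

Hence there is an affine function $\alpha$, with unit gradient, such that within this ball $W$ contains $\{\alpha>\theta r\}$ and misses $\{\alpha<-\theta r\}$. Lemma 5 gives $\alpha(x)=(1+\theta)r$. It also shows that (8) holds, and that $\delta=\alpha+\theta r$, on the convex set

$$Z=\{y\in B(x,2Lr):\alpha(y)\ge r/8\}.$$

**Descent to a prescribed point.** Suppose that $y=M(u)\in W\cap B(x,Lr)$. There are two cases.

- If $\alpha(y)\ge r/4$, we stop. By (8) and Brouwer's theorem, $|\iota(u)-y|\le\theta r$. The segment from $x$ to $\iota(u)$ lies in $Z$.
- Otherwise, move from $y$ along $\nabla\alpha$ to the point $x'$ with $\alpha(x')=r/2$. Then $x'\in Z$ and $r'=\delta(x')=(1/2+\theta)r$. Let $M'$ be a frame at $x'$. By Lemma 1, $MM'^{-1}$ and its inverse move the points of $B(x',\Lambda r')$ by at most $\theta r$. Since $\Lambda\gg L$, the point $x'$ is good. Also $M'(u)\in B(x',2r')$, so we can repeat the step.

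The descent must stop. The sets $M_j^{-1}(B(x_j,Lr_j))$ produced at its successive stages all contain both $u$ and points outside $P$. Their diameters would otherwise tend to zero, by Lemma 2. Adding the errors gives

$$|\iota(u)-M(u)|\le\theta r .\tag{9}$$

The descent also gives a polygonal path from $x$ to $\iota(u)$. Its $j$th piece has length at most $2Lr_j$ and satisfies $\delta\ge r_j/10$.

**The sheet.** Fix a good point $x$ on the axis, and put

$$U=B(x,(L-1)r),\qquad S=U\cap\iota\big(M^{-1}(W\cap B(x,Lr))\big).$$

By (9), $S$ is open and closed in $D\cap U$. It contains $x$, and therefore the axis between $x$ and $p$. So it is a sheet at $p$.

Take $y_1=\iota(u_1)$ and $y_2=\iota(u_2)$ in $S$, close to $p$. Run the descent for $u_1$. Let $j$ be the last stage such that $M_i(u_2)\in B(x_i,Lr_i)$ for all $i\le j$.

If the descent continues past $j$, then $M_{j+1}(u_1)$ and $M_{j+1}(u_2)$ are at least $(L-2)r_{j+1}$ apart. By (9) at stage $j$, we get $|y_1-y_2|\ge r_j$. If it stops at $j$, then $\delta(y_1)\ge r_j/5$. In that case, either the segment from $y_1$ to $y_2$ satisfies (2), or $|y_1-y_2|\ge r_j/10$.

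Whenever $|y_1-y_2|\ge r_j/10$, join the two descents from $x_j$ to $y_1$ and to $y_2$. The radii decrease geometrically, so this curve satisfies (2) with a fixed constant. For $y_1,y_2$ close to $p$ it stays in $U$, and hence in $S$. ∎

### Proof of Theorem 3

By Theorems 1 and 2, it is enough to find an accessible point whose limit lies on a horizon. Suppose there is none. Measure $\delta$ and lengths with a fixed complete Riemannian metric on $N$.

**Small balls can be doubled.** We claim that there are $L$ and $\delta_0$ with the following property. Each $x\in D$ with $\delta(x)\le\delta_0$ is joined to a point $x'$ with $\delta(x')\ge2\delta(x)$, by a path of length at most $L\delta(x)$ on which $\delta\ge\delta(x)/L$.

If not, choose counterexamples $x_k$ for $L=k$ and $\delta_0=1/k$. By compactness we may assume that they converge. In a chart about the limit, rescale the largest Euclidean ball in $D$ about $x_k$ to $B(0,1)$, and take frames at $x_k$. The corresponding values of $\varepsilon$ tend to zero.

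In these frames $a$ and $b$ become polynomials $a_k,b_k$ of the form

$$f(y)=f_0+f_1\cdot y+f_2\,y\cdot y,$$

and $W_k=\{a_kb_k>0\}$. Normalize them to have unit norm and to be positive on $B(0,1/2)$. Along a subsequence they converge to nonzero polynomials $a_\infty,b_\infty$.

We use two properties of such polynomials, both due to the indefinite signature.

- A nonconstant $f$ has no local minimum. In particular, $a_\infty$ and $b_\infty$ are positive on $B(0,1/2)$.
- Every component of $\{f>0\}$ contains arbitrarily large balls. This is clear for affine $f$. Otherwise, translate so that $f_1=0$. From a point with $f_2\,y\cdot y>0$, move radially outward. From any other point of the set, move radially to the origin and then outward in a direction with $f_2\,y\cdot y>0$.

Let $W_\infty$ be the component of $\{a_\infty>0,\ b_\infty>0\}$ containing $0$. If it contains arbitrarily large balls, Lemma 5 gives the required path for large $k$, which is a contradiction.

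Otherwise, $W_\infty$ is a proper subset of a component of $\{a_\infty>0\}$. It then has a boundary point $y_*$ where $a_\infty>0$ and $b_\infty=0$. Choose $y\in W_\infty$ so close to $y_*$ that $a_\infty>0$ on $\overline B(y,3|y-y_*|)$. Since $b_\infty$ takes negative values arbitrarily near $y_*$, we have $\delta_{W_k}(y)\le2|y-y_*|$ for large $k$.

Apply Lemma 5 to a fixed path from $0$ to $y$ in $W_\infty$. The largest ball in $D$ about $y$ touches $\partial D$ at an accessible point whose limit has $a_k\ne0$. This limit is on a horizon, which is again a contradiction. The claim follows.

**The horizon is reached.** Take $u_k\in P$ converging to a point $q\in H^+$. Along a subsequence, $x_k=\iota(u_k)$ converges to a point $p\in\partial D$. Starting from $x_k$, apply the claim repeatedly until $\delta$ first exceeds a small number $\delta_1$.

Read backwards, the resulting path is covered by a chain in a chart about $p$, ending with the largest ball $B^{(k)}\subset D$ about $x_k$. The constants of this chain do not depend on $k$ or $\delta_1$. For large $k$ the chain lies within $C\delta_1$ of $p$, so we can fix $\delta_1$ small enough for Lemma 2 to apply.

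The first balls of these chains have centers in a compact subset of $D$. Passing to a subsequence, we may start all the chains with the same ball and frame. The number of balls tends to infinity, so Lemma 2 shows that $\varphi(B^{(k)})$ shrinks to $q$.

For large $k$, the point where $B^{(k)}$ touches $\partial D$ therefore has a limit with $a\neq0$. This contradicts our assumption and proves Theorem 3. ∎

## VII. Sharpness and other spaces

**The Dini condition.** Let $\omega$ be any concave modulus with $\mu$ unbounded. Take Minkowski coordinates centered at a horizon point, in which $P$ is locally a half space. Choose a smooth function $0\le\tilde\omega<1/2$ on $(0,\infty)$ that vanishes for $r\ge r_1$, is comparable to $\omega$ near zero, and satisfies $|r\tilde\omega'|\le C\omega$. Here $r_1$ is small. Consider the radial stretch

$$f(y)=e^{\beta(|y|)}y,\qquad \beta(r)=\int_r^{r_1}\frac{\tilde\omega(s)}{s}\,ds .$$

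It is a homeomorphism that preserves the half space, and it is a diffeomorphism away from the origin. With $\hat y=y/|y|$, its derivative is $df=e^\beta(1-\tilde\omega\,\hat y\hat y^T)$.

So $h=e^{-2\beta}f^*\eta$ satisfies $|h-\eta|\le C\omega(|y|)$ and $|\partial h|\le C\omega(|y|)/|y|$. By concavity, $h$ has modulus $C\omega$. Since $h=\eta$ for $|y|\ge r_1$, it glues to the conformal structure of the rest of $\mathcal E$.

This gives a compactification with $D=P$ and $\Phi=f$. The ratio $|f(y)|/|y|=e^{\beta(|y|)}$ is unbounded, so $\Phi$ is not Lipschitz. Thus the Dini condition cannot be weakened, and the upper bound in (3) is optimal up to the constant $C$. Related examples appear in [7,12].

**Two dimensions.** For $AdS_2$, the null coordinates $u=\tau-\vartheta$ and $v=\tau+\vartheta-2\pi$ give $P=\{-2\pi<v<u<0\}$. Any increasing diffeomorphism of $(-2\pi,0)$, applied to both coordinates, is a conformal map of $P$ onto itself. It can fail to be Hölder at the horizon $u=0$. So (3) is false for $d=2$, even for analytic $h$ (compare Remark 3.2 of [4]).

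**Isometric extensions.** If $\iota$ is an isometry, the point $q$ of Theorem 1 lies on a horizon. Indeed, a small neighborhood of $p$ has finite volume, while $P$ has infinite volume near every boundary point with $\rho=\pi/2$.

**Domain walls and $AdS_5\times S^5$.** The three theorems depend only on the conformal structure. They therefore hold for every domain wall $e^{2f(z)}(dz^2-dt^2+d\bar x^2)$ with $0<z<\infty$.

Theorem 1 and the Corollary use only that $P$ is a domain of $\mathcal E$ on which $\varpi$ is injective, and that it is locally connected at its boundary. The Poincaré patch of $AdS_5\times S^5$ also has these properties, since it is conformal to $\mathbb R^{1,9}\setminus\mathbb R^{1,3}$. In this standard completion the five-sphere collapses at $z=0$ [13]. By the Corollary, it collapses in every continuous conformal compactification with a uniform boundary. In particular, there is no such compactification bounded by a Lipschitz hypersurface.

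**Euclidean $AdS$.** In Euclidean signature the map $\Phi$ is locally quasiconformal. The analogue of the topological statement in Theorem 1 then belongs to the classical boundary theory of such maps [14], and the boundary is $\mathbb R^n$ together with one point. That theory does not apply in Lorentzian signature, because boosts distort Euclidean lengths without bound. Formula (6) controls how fast these boosts can grow.

## VIII. Conclusions

We found that, for $d\ge3$, the Poincaré $AdS$ boundary of [3] is determined by the conformal structure of the patch alone. Every continuous conformal compactification with a uniform boundary has the same Minkowski boundary, the same horizons and the same identifications. Its $C^1$ structure is also determined when the metric is Dini continuous. With no regularity of the boundary, an open piece of the horizon is still present. So the bulk points found in [3] cannot be removed by choosing a different compactification.

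Our proofs use conformal flatness, while the theorems of [4,6] allow curvature at higher regularity. We also have not classified the non-uniform behavior that an extension may have over the edges, $i^0$ and $i^\pm$.
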